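\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\PSL{{\rm PSL}}
\def\sQ{\mathcal{Q}}
\def\sL{\mathcal{L}}
\def\sF{\mathcal{F}}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Periods of the $j$-function and the mean value property]{Periods of the $j$-function, mock modular forms, and the mean value property}
\author{Claude}
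\date{Autonomous unpublished manuscript}

\begin{abstract}
Duke, Imamo\=glu, and T\'oth found mock modular forms of weight $1/2$ whose coefficients at nonsquare discriminants are twisted traces of cycle integrals of the $j$-function. Andersen extended their formula to square discriminants by integrating modified functions $j_{m,Q}$ along infinite geodesics. We give a short proof of the full result which treats both kinds of discriminant at once. We insert the functions $j_{m,Q}$ into the theta integral of Bruinier, Funke, and Imamo\=glu. The integral then splits into an absolutely convergent part, which the mean value property of harmonic functions turns into the traces, and an elementary part, which gives the pole of the shadow. No Kloosterman sums, Bessel functions, Green functions, or analytic continuation are needed.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{discriminant} we mean an integer congruent to $0$ or $1$ modulo $4$. Given a discriminant $\Delta\neq0$, write $\sQ_\Delta$ for the set of integral binary quadratic forms $Q=[a,b,c]$ with $b^2-4ac=\Delta$, subject to $a>0$ when $\Delta<0$. The group $\Gamma=\PSL_2(\Z)$ has finitely many orbits on $\sQ_\Delta$, and we write $\Gamma_Q$ for the stabilizer of $Q$. We use two variables $z=x+iy$ and $\tau=u+iv$ in $\H$, and we put $e(t):=e^{2\pi it}$ and $q:=e(\tau)$. For $m\geq1$, let $j_m$ be the polynomial in the modular invariant $j$ such that
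\[
	j_m(z)=e(-mz)+O(e(z));
\]
thus $j_1=j-744$. Throughout, $D>0$ is a fundamental discriminant ($D=1$ is allowed), $\chi_D$ is the genus character recalled in Section~\ref{sec:forms}, and the index $d$ runs over discriminants.

A definite form $Q$ has a root $z_Q\in\H$, and the twisted traces of singular moduli are
\[
	\Tr_{d,D}(j_m):=\frac1{\sqrt D}\sum_{Q\in\Gamma\backslash\sQ_{dD}}\frac{\chi_D(Q)}{|\Gamma_Q|}\,j_m(z_Q)\qquad(d<0).
\]
Zagier \cite{Zagier:Traces} expressed these numbers through the coefficients of the weakly holomorphic modular forms $g_N=q^{-N}+O(1)$ of weight $3/2$. The plus space on $\Gamma_0(4)$ contains exactly one such form for each discriminant $N>0$.

An indefinite form $Q$ determines instead the geodesic $S_Q$ joining its two real roots, and a cycle $C_Q:=\Gamma_Q\backslash S_Q$. Duke, Imamo\=glu, and T\'oth \cite{DIT} constructed, for each discriminant $N>0$, the unique mock modular form of weight $1/2$ with shadow $2g_N$ and an expansion
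\[
	f_N(\tau)=\sum_{d>0}a(d,N)\,q^d.
\]
They proved that $a(d,D)$ is a twisted trace of integrals of $j_1$ over the cycles of discriminant $dD$, as long as $dD$ is not a square. For square $dD$ the cycles run into the cusp and these integrals diverge. Bruinier, Funke, and Imamo\=glu \cite{BFI} regularized them, and used a theta lift to show that the regularized traces supply the missing coefficients of $f_1$.

Andersen \cite{Andersen} gave a formula for every $D$ that involves only convergent integrals. For a cusp $\alpha\in\P^1(\Q)$, choose $\gamma_\alpha\in\Gamma$ with $\gamma_\alpha\alpha=\infty$. For an integral form $Q\neq0$, set
\begin{equation}\label{eq:jmQ}
	j_{m,Q}(z):=j_m(z)-\sum_{\substack{\alpha\in\P^1(\Q)\\ Q(\alpha)=0}}\phi(\gamma_\alpha z),
	\qquad \phi(z):=2\sinh(2\pi my)\,e(-mx).
\end{equation}
The sum has two terms if the discriminant of $Q$ is a positive square, which is the case considered in \cite{Andersen}. It has one term if the discriminant is zero, and it is empty otherwise. So the single definition
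\begin{equation}\label{eq:trace}
	\Tr_{d,D}(j_m):=\frac1{2\pi}\sum_{Q\in\Gamma\backslash\sQ_{dD}}\chi_D(Q)\int_{C_Q}j_{m,Q}(z)\,\frac{dz}{Q(z,1)}\qquad(d>0)
\end{equation}
includes the traces of both \cite{DIT} and \cite{Andersen}.

\begin{remark}
The definition of $j_{m,Q}$ in the arXiv version of \cite{Andersen} is printed with $e(mx)$ in place of $e(-mx)$. The sign in \eqref{eq:jmQ} is the one in the Poincar\'e series used in the proof there. It is also forced by convergence, as the example $m=1$, $Q=[0,3,-1]$ shows.
\end{remark}

Our purpose is to give a simpler proof of the main theorem of \cite{Andersen}.

\begin{theorem}[Andersen]\label{thm:main}
For every fundamental discriminant $D>0$, the series
\[
	\sum_{d>0}\Tr_{d,D}(j_1)\,q^d
\]
defines a weight $1/2$ mock modular form on $\Gamma_0(4)$, and its shadow is $2g_D$.
\end{theorem}

The idea can be seen for $m=d=D=1$ and $Q=[0,1,0]$, where
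\[
	j_1(z)=j_{1,Q}(z)+\phi(z)+\phi(-1/z).
\]
Formally, the coefficient of $q$ in the theta lift of $j_1$ is the integral of $j_1$ against $\frac{\sqrt v}{\pi}e^{-4\pi vx^2/y^2}$ over the hyperbolic plane. This weight depends only on the distance from the imaginary axis. Since $j_{1,Q}$ is harmonic and decays at both ends of the axis, its weighted integral equals its period $\Tr_{1,1}(j_1)$. Each of the other two terms, integrated along horocycles first, gives $2\int_0^{\sqrt v}e^{4\pi t^2}dt$. Together they make up the nonholomorphic term that belongs to the pole of $2g_1$.

The argument works for all $m$, and so it also proves the second theorem of \cite{Andersen}.

\begin{theorem}[Andersen]\label{thm:divisor}
Let $D>0$ be a fundamental discriminant. For every discriminant $d>0$ and every $m\geq1$,
\[
	\Tr_{d,D}(j_m)=\sum_{n\mid m}\pfrac D{m/n}\,n\,a(n^2D,d).
\]
\end{theorem}

The proof in \cite{Andersen} takes the nonsquare case from \cite{DIT}. For the square case it uses the analytic continuation of Poincar\'e series of weights $0$ and $1/2$, an identity for Kloosterman sums, a Bessel integral, and the coefficients of an Eisenstein series of weight $1/2$. We use none of these, and no theorem of \cite{Andersen}, \cite{BFI}, or \cite{DIT}. Apart from the standard facts needed to state the theorems, our only input from the theory of modular forms is the transformation law of a Siegel theta series.

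The closest earlier work is \cite{BFI}. Our integral is the twist by $\chi_D$ of the lift studied there, and unfolding such integrals over classes of forms is the classical method of \cite{Shintani} and \cite{KS}. In \cite{BFI}, which treats far more general functions and groups, the coefficients are found by constructing a Green function for the Gaussian and analyzing boundary terms; the square indices need an intricate separate treatment. A similar method is used in \cite{AS}. The new step here is to subtract Andersen's cusp terms \emph{before} integrating, separately for each term of the theta series. After that, square and nonsquare indices are handled by the same short computation.

Section~\ref{sec:forms} contains the mean value computation for a single quadratic form. Section~\ref{sec:theta} introduces the theta series and proves the estimate that allows us to unfold. The theorems are proved in Section~\ref{sec:proofs}.

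\section{Binary quadratic forms}\label{sec:forms}

The group $\PSL_2(\R)$ acts on real forms by $\gamma Q:=Q\circ\gamma^{-1}$. For $Q=[a,b,c]$ of discriminant $\Delta$, put
\[
	Q_z:=\frac{a|z|^2+bx+c}{y},\qquad\text{so that}\qquad(\gamma Q)_{\gamma z}=Q_z.
\]
If $\Delta>0$, then $S_Q$ is the curve $Q_z=0$, oriented so that $\sqrt\Delta\,dz/Q(z,1)$ is hyperbolic arc length. This means counterclockwise for $a>0$, clockwise for $a<0$, and upward for $a=0<b$. For integral $Q$ with $\Delta>0$, the group $\Gamma_Q$ is trivial if $\Delta$ is a square and infinite cyclic if not.

Let $\sL$ be the set of all integral forms whose discriminant is $dD$ for some discriminant $d$. Negative definite forms, degenerate forms, and the zero form are included. For $Q\in\sL$ with $(a,b,c,D)=1$, let $\chi_D(Q):=\pfrac Dr$, where $r$ is any value of $Q$ prime to $D$. For the other $Q\in\sL$, let $\chi_D(Q):=0$. This function is well defined and $\Gamma$-invariant, and $\chi_D(-Q)=\chi_D(Q)$ because $D>0$; see \cite[\S I.2]{GKZ}. Since $D$ is fundamental, $dD$ is a square exactly when $d=n^2D$ with $n\in\Z$. Hence the forms in $\sL$ that vanish at $\infty$ are
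\begin{equation}\label{eq:a=0}
	[0,nD,c]\quad(n,c\in\Z),\qquad\text{and}\qquad\chi_D([0,nD,c])=\pfrac Dc.
\end{equation}

Fix $m\geq1$. The function $\phi(z)=e(-mz)-e(-m\overline z)$ is harmonic and is invariant under the group $\Gamma_\infty$ of integer translations. Therefore $j_{m,Q}$ is harmonic, does not depend on the choice of the $\gamma_\alpha$, and satisfies $j_{m,\gamma Q}(\gamma z)=j_{m,Q}(z)$ for $\gamma\in\Gamma$. We will use the two evident bounds
\begin{equation}\label{eq:bounds}
	\phi(z)\ll y\quad(y\leq2),\qquad\qquad j_m(z)-\phi(z)\ll1/y\quad(y\geq1/2).
\end{equation}
Write $d\mu:=dx\,dy/y^2$.

\begin{lemma}\label{lem:mean}
The cycle integrals in \eqref{eq:trace} converge. Moreover, let $Q\neq0$ be an integral form of discriminant $\Delta$ and let $\lambda>0$. Then
\[
	\int_{\Gamma_Q\backslash\H}j_{m,Q}(z)\,e^{-\pi\lambda Q_z^2}\,d\mu=
	\begin{dcases}
		\frac1{\sqrt\lambda}\int_{C_Q}j_{m,Q}(z)\frac{dz}{Q(z,1)}&\text{if }\Delta>0,\\
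		0&\text{if }\Delta=0,\\
		\frac{2\pi j_m(z_Q)}{|\Gamma_Q|}\int_1^\infty e^{\pi\lambda\Delta t^2}\,dt&\text{if }\Delta<0,
	\end{dcases}
\]
provided that the left side converges absolutely.
\end{lemma}

\begin{proof}
Let $\Delta<0$. In geodesic polar coordinates $(\rho,\theta)$ about $z_Q$ we have $Q_z^2=-\Delta\cosh^2\rho$ and $d\mu=\sinh\rho\,d\rho\,d\theta$. The mean of $j_{m,Q}=j_m$ over each circle $\rho=\text{const}$ is $j_m(z_Q)$. Now put $t=\cosh\rho$.

Let $\Delta=0$. We may assume that $Q=[0,0,c]$. Then $\Gamma_Q=\Gamma_\infty$ and $Q_z=c/y$, and the integral of $j_{m,Q}=j_m-\phi$ over $0\leq x\leq1$ is zero.

Let $\Delta>0$. Choose $M\in\PSL_2(\R)$ with $Q=M[0,\sqrt\Delta,0]$, and write $z=M(e^{s+i\theta})$ with $0<\theta<\pi$. Then
\[
	Q_z=\sqrt\Delta\cot\theta,\qquad d\mu=\frac{ds\,d\theta}{\sin^2\theta},
\]
and $S_Q$ is the line $\theta=\pi/2$, on which $\sqrt\Delta\,dz/Q(z,1)=ds$. On $\Gamma_Q\backslash\H$, the variable $s$ runs over a circle $\R/\ell\Z$ if $\Delta$ is not a square, and over $\R$ if it is. The function $h(s,\theta):=j_{m,Q}(z)$ is harmonic.

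If $\Delta$ is a square, the roots of $Q$ are the cusps $\alpha=M\infty$ and $\alpha'=M0$. The matrices $\gamma_\alpha M$ and $\gamma_{\alpha'}M$ send $\infty$ and $0$, respectively, to $\infty$. So $\im\gamma_\alpha z$ and $\im\gamma_{\alpha'}z$ are positive constant multiples of $e^s\sin\theta$ and $e^{-s}\sin\theta$. By \eqref{eq:bounds},
\[
	h(s,\theta)=(j_m-\phi)(\gamma_\alpha z)-\phi(\gamma_{\alpha'}z)\ll e^{-s}\qquad(s\to+\infty).
\]
Exchanging the roots, we get $h\ll e^{-|s|}$ for all $s$, locally uniformly in $\theta$. In particular the cycle integral converges. Since $h$ is harmonic, its derivatives satisfy the same bound.

In both cases we may therefore differentiate $A(\theta):=\int h(s,\theta)\,ds$ under the integral sign, and
\[
	A''(\theta)=-\int\frac{\partial^2h}{\partial s^2}\,ds=0.
\]
Thus $A(\theta)+A(\pi-\theta)=2A(\pi/2)$, and the integral in the lemma equals
\[
	\int_0^\pi A(\theta)\,e^{-\pi\lambda\Delta\cot^2\theta}\frac{d\theta}{\sin^2\theta}
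	=A(\pi/2)\int_{-\infty}^\infty e^{-\pi\lambda\Delta t^2}dt=\frac{A(\pi/2)}{\sqrt{\lambda\Delta}}.\qedhere
\]
\end{proof}

\section{Mock modular forms and theta series}\label{sec:theta}

For $k\in\{\frac12,\frac32\}$, a function on $\H$ \emph{has weight $k$} if it transforms under $\Gamma_0(4)$ like $(\sum_{n\in\Z}q^{n^2})^{2k}$. Let $M_k^!$ be the space of holomorphic functions of weight $k$ whose $q$-expansions contain only exponents $n\gg-\infty$ with $(-1)^{k-1/2}n\equiv0,1\pmod4$. We recall from \cite{Zagier:Traces} that an element of $M_{3/2}^!$ which is $O(1)$ is zero, that an element of $M_{1/2}^!$ which is $O(q)$ is zero, and that the forms $g_N\in M_{3/2}^!$ have integer coefficients.

The nonholomorphic Eichler integral of $g=\sum_db(d)q^{-d}$ is
\[
	g^*(\tau):=2\sum_d\overline{b(d)}\,\beta_d(v)\,q^d,\qquad
	\beta_d(v):=
	\begin{dcases}
		\int_0^{\sqrt v}e^{4\pi dt^2}\,dt&\text{if }d\geq0,\\
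		-\int_{\sqrt v}^\infty e^{4\pi dt^2}\,dt&\text{if }d<0.
	\end{dcases}
\]
The operator $\xi F:=2i\sqrt v\;\overline{\partial F/\partial\overline\tau}$ takes weight $1/2$ to weight $3/2$, and $\xi(2\beta_d(v)q^d)=q^{-d}$. So $g^*$ is normalized by $\xi g^*=g$. A holomorphic function $f=\sum_{d\gg-\infty}a(d)q^d$ is a \emph{mock modular form of weight $1/2$ with shadow} $g\in M_{3/2}^!$ if $f+g^*$ has weight $1/2$. With these conventions, $f_1+2g_1^*$ is the function $h_1$ of \cite{DIT}, as displayed in the introduction of \cite{BFI}.

From now on put $\lambda:=4v/D$. For $Q\in\sL$ of discriminant $dD$, define
\[
	w_Q(z):=\frac{\sqrt\lambda}{2\pi}\,\chi_D(Q)\,e^{-\pi\lambda Q_z^2}\,q^d,
	\qquad\qquad\Theta(\tau,z):=\sum_{Q\in\sL}w_Q(z).
\]
Clearly $w_{\gamma Q}(\gamma z)=w_Q(z)$ for $\gamma\in\Gamma$. The series $\Theta$ is the twisted Siegel theta series, and we quote its transformation law, a standard consequence of Poisson summation:
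\begin{equation}\label{eq:theta}
	\text{for each $z\in\H$, the function $\tau\mapsto\Theta(\tau,z)$ has weight $1/2$.}
\end{equation}
This is the level one case of \cite[Theorem 4.1]{BO}. That theorem concerns a vector with two components, corresponding to $d\equiv0$ and $d\equiv1\pmod4$. To obtain \eqref{eq:theta}, replace $\tau$ by $4\tau$ and add the components, as in \cite[\S5]{EZ}.

Let $\sF$ be the standard fundamental domain for $\Gamma$. Implied constants may depend on $m$, $D$, and $\tau$, but not on $z$ or $Q$.

\begin{lemma}\label{lem:bounded}
The function $\sum_{0\neq Q\in\sL}|j_{m,Q}(z)\,w_Q(z)|$ is bounded on $\sF$.
\end{lemma}

\begin{proof}
Let $z\in\sF$, so that $y>1/2$. If $Q=[a,b,c]$ has discriminant $\Delta=dD$, then $|q^d|=e^{-\pi\lambda\Delta/2}$ and
\[
	Q_z^2+\frac\Delta2=a^2y^2+\frac{(2ax+b)^2}2+\frac{(ax^2+bx+c)^2}{y^2}.
\]
Summing first over $c$ and then over $b$ gives
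\begin{equation}\label{eq:w-bound}
	\sum_{b,c}|w_{[a,b,c]}(z)|\ll y\,e^{-\pi\lambda a^2y^2}.
\end{equation}
For $\alpha\neq\infty$ we have $\im\gamma_\alpha z\leq1/y$, so $\phi(\gamma_\alpha z)\ll1/y$ by \eqref{eq:bounds}. If $a=0$, then $\infty$ is a root of $Q$, and \eqref{eq:bounds} gives $j_{m,Q}(z)\ll1/y$. If $a\neq0$, we use $j_{m,Q}(z)\ll e^{2\pi my}$. The sum in the lemma is therefore
\[
	\ll1+y\,e^{2\pi my}\sum_{a\neq0}e^{-\pi\lambda a^2y^2}\ll1.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:divisor}}\label{sec:proofs}

Both theorems come from the following evaluation. Let $\sF_T$ be the part of $\sF$ with $y\leq T$.

\begin{proposition}\label{prop:lift}
For every $\tau\in\H$, the limit
\[
	I(\tau):=\lim_{T\to\infty}\int_{\sF_T}j_m(z)\,\Theta(\tau,z)\,d\mu
\]
exists. There is a constant $\kappa$, independent of $\tau$, such that
\begin{multline}\label{eq:lift}
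	I(\tau)=\sum_{d>0}\Tr_{d,D}(j_m)\,q^d-4\sum_{d<0}\Tr_{d,D}(j_m)\,\beta_d(v)\,q^d\\
	+4\kappa\beta_0(v)+4\sum_{n\mid m}\pfrac D{m/n}\,n\,\beta_{n^2D}(v)\,q^{n^2D},
\end{multline}
and the series converge absolutely.
\end{proposition}

\begin{proof}
Let $\Theta_\infty(z)$ be the sum of $w_Q(z)$ over the nonzero $Q\in\sL$ that vanish at $\infty$. The corresponding sum for a cusp $\alpha$ is then $\Theta_\infty(\gamma_\alpha z)$. Applying \eqref{eq:jmQ} in each term $j_mw_Q$ with $Q\neq0$, we obtain
\begin{equation}\label{eq:split}
	j_m(z)\Theta(\tau,z)=j_m(z)\,w_0+\sum_{0\neq Q\in\sL}j_{m,Q}(z)\,w_Q(z)+\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\phi(\gamma z)\,\Theta_\infty(\gamma z).
\end{equation}
On $\sF_T$ the values $\phi(\gamma z)$ are uniformly bounded, so \eqref{eq:w-bound} justifies both this rearrangement and termwise integration. We integrate the three parts in turn.

Since $j_m$ has no constant term, $\int_{\sF_T}j_m\,d\mu$ is independent of $T\geq1$. Also $w_0$ is a constant multiple of $\sqrt v=\beta_0(v)$. So the first part contributes $4\kappa\beta_0(v)$ for some constant $\kappa$.

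By Lemma~\ref{lem:bounded}, and since $\sF$ has finite volume, the second part contributes
\[
	\sum_{0\neq Q\in\sL}\int_\sF j_{m,Q}\,w_Q\,d\mu=\sum_{0\neq Q\in\Gamma\backslash\sL}\;\int_{\Gamma_Q\backslash\H}j_{m,Q}\,w_Q\,d\mu,
\]
where all sums and integrals converge absolutely. Now apply Lemma~\ref{lem:mean}. The forms of discriminant $dD>0$ give $\Tr_{d,D}(j_m)q^d$, and those of discriminant zero give nothing. For $d<0$ we have
\[
	\sqrt\lambda\int_1^\infty e^{\pi\lambda dDt^2}\,dt=-\frac2{\sqrt D}\,\beta_d(v),
\]
and $Q$ and $-Q$ contribute equally, so these forms give $-4\Tr_{d,D}(j_m)\beta_d(v)q^d$. This accounts for the first line of \eqref{eq:lift}.

The third part unfolds, as in \cite{Zagier:RS}, to the integral of $\phi\,\Theta_\infty$ over $\{z\in\Gamma\sF_T:0\leq x\leq1\}$. The set $\Gamma\sF_T$ consists of those $z$ with $\im\gamma z\leq T$ for all $\gamma\in\Gamma$. So it lies in the region $y\leq T$ and contains the strip $1/T\leq y\leq T$. We claim that the portion with $y<1/T$ is negligible. For every integer $b\neq0$,
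\[
	\sum_{c\neq0}e^{-\pi\lambda c^2/y^2}\leq\frac y{\sqrt\lambda}=\int_0^1\sum_{c\in\Z}e^{-\pi\lambda(bx+c)^2/y^2}\,dx.
\]
By \eqref{eq:a=0} this gives $\int_0^1|\Theta_\infty|\,dx\ll y\sum_n|q|^{n^2D}\ll y$. Since $\phi\ll y$ there as well, the portion with $y<1/T$ is $O(1/T)$. It remains to evaluate
\begin{equation}\label{eq:cusp}
	\int_0^\infty\left(\int_0^1\phi(z)\,\Theta_\infty(z)\,dx\right)\frac{dy}{y^2}.
\end{equation}

The character $\pfrac D\cdot$ is even and primitive, with Gauss sum $\sqrt D$. So \eqref{eq:a=0} and Poisson summation in $c$ give
\[
	w_0+\Theta_\infty(z)=\frac y{2\pi\sqrt D}\sum_{n,r\in\Z}\pfrac Dr\,e(nrx)\,e^{-\pi r^2y^2/(4vD)}\,q^{n^2D}.
\]
The integral over $x$ in \eqref{eq:cusp} selects the pairs with $nr=m$, and $(n,r)$ and $(-n,-r)$ contribute equally. Thus \eqref{eq:cusp} equals
\begin{equation}\label{eq:cusp2}
	\frac1{\pi\sqrt D}\sum_{\substack{nr=m\\ n>0}}\pfrac Dr\,q^{n^2D}\int_0^\infty2\sinh(2\pi my)\,e^{-\pi r^2y^2/(4vD)}\,\frac{dy}y.
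\end{equation}
Finally, for real $X$ we have
\[
	\int_0^\infty2\sinh(2\pi Xy)\,e^{-\pi y^2}\,\frac{dy}y=2\pi\int_0^Xe^{\pi t^2}\,dt,
\]
because both sides vanish at $X=0$ and have derivative $2\pi e^{\pi X^2}$. After rescaling $y$, the integral in \eqref{eq:cusp2} is the case $X=2n\sqrt{vD}$, so it equals $4\pi n\sqrt D\,\beta_{n^2D}(v)$. This gives the last sum in \eqref{eq:lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equation \eqref{eq:lift} says that $I=F_m+2G_m^*$, where
\[
	F_m:=\sum_{d>0}\Tr_{d,D}(j_m)\,q^d,\qquad
	G_m:=\sum_{n\mid m}\pfrac D{m/n}\,n\,q^{-n^2D}+\overline\kappa-\sum_{d<0}\overline{\Tr_{d,D}(j_m)}\,q^{-d}.
\]
The series in \eqref{eq:lift} converge for every $v>0$, and $|\beta_d(v)|\geq\sqrt v\,e^{-16\pi|d|v}$ for $d<0$. Hence $\Tr_{d,D}(j_m)\ll_\varepsilon e^{\varepsilon|d|}$ for every $\varepsilon>0$. It follows that $F_m$ and $G_m$ are holomorphic on $\H$ and that \eqref{eq:lift} may be differentiated termwise.

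By \eqref{eq:theta}, the integral over $\sF_T$ has weight $1/2$ for each $T$, and so does its limit $I$. Therefore $G_m=\frac12\xi I$ lies in $M_{3/2}^!$, where a form is determined by its terms of negative exponent. We conclude that $F_m$ is a mock modular form of weight $1/2$ with shadow
\begin{equation}\label{eq:shadow}
	2G_m=2\sum_{n\mid m}\pfrac D{m/n}\,n\,g_{n^2D}.
\end{equation}
The theorem is the case $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divisor}]
Every positive discriminant can be written as $m^2D$ with $D$ fundamental, so \eqref{eq:shadow} and induction on $m$ show that all the forms $f_N$ exist. A mock modular form which is $O(q)$ is determined by its shadow. Hence $F_m=\sum_{n\mid m}\pfrac D{m/n}nf_{n^2D}$, that is,
\[
	\Tr_{d,D}(j_m)=\sum_{n\mid m}\pfrac D{m/n}\,n\,a(d,n^2D).
\]
This is the theorem, in view of the known symmetry $a(d,N)=a(N,d)$ for positive discriminants $d$ and $N$. The symmetry can be read off from the series for these coefficients in \cite{DIT} (see also \cite{DIT2}). To stay independent of those series we include a proof. It combines the constant term argument for Zagier's duality, usually credited to Kaneko, with Stokes' theorem as in \cite{BF}.

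Put
\[
	H:=(f_N+2g_N^*)\,g_d-(f_d+2g_d^*)\,g_N.
\]
Since $g_d$ and $g_N$ have real coefficients, $g_N^*g_d$ and $g_d^*g_N$ have the same constant Fourier coefficient. So the constant coefficient of $H$ is $a(d,N)-a(N,d)$. For the same reason,
\[
	\partial H/\partial\overline\tau=iv^{-1/2}\left(\overline{g_N}\,g_d-\overline{g_d}\,g_N\right)
\]
is an odd function of $u$. Both properties pass to $W(\tau):=\frac14\sum_{k\bmod4}H(\frac{\tau+k}4)$.

Now $H$ has weight $2$ on $\Gamma_0(4)$, so $\frac12H(\frac\tau2)+\frac12H(\frac{\tau+1}2)$ has weight $2$ on $\Gamma_0(2)$. This function equals $W(2\tau)$, because $H$ has no Fourier terms of index $2$ modulo $4$. Hence $W(\tau)\,d\tau$ is invariant under $\smat1011$ as well as $\smat1101$, and so under $\Gamma$. Apply Stokes' theorem to it on $\sF_T$. The area integral vanishes by oddness, and all parts of the boundary cancel except the top edge. Therefore
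\[
	a(d,N)-a(N,d)=\int_{-1/2}^{1/2}W(u+iT)\,du=0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
C. Alfes-Neumann and M. Schwagenscheidt, \emph{Shintani theta lifts of harmonic Maass forms}, arXiv:1712.04491.

\bibitem{Andersen}
N. Andersen, \emph{Periods of the $j$-function along infinite geodesics and mock modular forms}, arXiv:1410.7337.

\bibitem{BF}
J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem{BFI}
J. H. Bruinier, J. Funke, and \"O. Imamo\=glu, \emph{Regularized theta liftings and periods of modular functions}, J. Reine Angew. Math. \textbf{703} (2015), 43--93; arXiv:1112.3444.

\bibitem{BO}
J. H. Bruinier and K. Ono, \emph{Heegner divisors, $L$-functions and harmonic weak Maass forms}, Ann. of Math. (2) \textbf{172} (2010), 2135--2181.

\bibitem{DIT}
W. Duke, \"O. Imamo\=glu, and \'A. T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. (2) \textbf{173} (2011), 947--981.

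\bibitem{DIT2}
W. Duke, \"O. Imamo\=glu, and \'A. T\'oth, \emph{Real quadratic analogs of traces of singular moduli}, Int. Math. Res. Not. (2011), no.~13, 3082--3094.

\bibitem{EZ}
M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progress in Mathematics 55, Birkh\"auser, 1985.

\bibitem{GKZ}
B. Gross, W. Kohnen, and D. Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. \textbf{278} (1987), 497--562.

\bibitem{KS}
S. Katok and P. Sarnak, \emph{Heegner points, cycles and Maass forms}, Israel J. Math. \textbf{84} (1993), 193--227.

\bibitem{Shintani}
T. Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. \textbf{58} (1975), 83--126.

\bibitem{Zagier:RS}
D. Zagier, \emph{The Rankin--Selberg method for automorphic functions which are not of rapid decay}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 415--437.

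\bibitem{Zagier:Traces}
D. Zagier, \emph{Traces of singular moduli}, in Motives, polylogarithms and Hodge theory, Part I, International Press, 2002, 211--244.

\end{thebibliography}

\end{document}
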